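\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\pf}{\noindent{\it Proof.\ \ }}
\newtheorem{Th}{THEOREM}[section]
\newtheorem{prop}[Th]{PROPOSITION}
\newtheorem{lemma}[Th]{LEMMA}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the Brylinski--Zhang Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a compact simply connected Lie group $G$ act on itself by conjugation. We give a short proof of the theorem of Brylinski and Zhang that $K_G^*(G)$ is the algebra of Grothendieck differentials of $R(G)$. We show directly that the product of the standard odd generators is, up to sign, the class of the identity element, and the theorem follows formally. The argument also covers groups with torsion-free fundamental group, and it reproves Hodgkin's theorem on $K^*(G)$.
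\end{abstract}

\section{Introduction}

For a compact simply connected Lie group $G$ with fundamental representations $\rho_1,\dots,\rho_n$, Hodgkin \cite{Ho1} showed that $K^*(G)$ is an exterior algebra on $n$ odd classes $a_1,\dots,a_n$, one for each $\rho_i$. These classes are equivariant for conjugation, and Brylinski and Zhang \cite{BZ1,BZ2} proved that they give an isomorphism
$$\Omega^*_{R(G)/\Z}\cong K_G^*(G),\qquad d\rho_i\mapsto a_i .$$

The proof in \cite{BZ1} obtains freeness over $R(G)$ from Hodgkin's K\"unneth spectral sequence \cite{Ho2} and the localization theorem. It obtains surjectivity from a computation, over $\Z$, of the Weyl invariant differential forms on a torus. Even without the group action, torsion is the main obstacle. Atiyah's short proof \cite{At1} of Hodgkin's theorem assumes that $K^*(G)$ is torsion free. The proof of Baraglia and Hekmati \cite{BH} makes no such assumption, but uses T-duality, a spectral sequence in twisted $K$-theory, the structure of $K(G/T)$ and the Pittie--Steinberg theorem.

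The purpose of this paper is to prove the equivariant theorem (Theorem \ref{main}) with none of these tools. Beyond the formal properties of $K_G^*$ we need only the Thom isomorphism, with the Gysin maps it defines, and textbook facts on weights and conjugacy classes.

The proof goes as follows. An odd equivariant class vanishes on every conjugacy class. Using the Weyl alcove, we cover the complement of a small ball around the identity by $n$ closed sets, with $a_i$ vanishing on the $i$-th one. So $a_1\cdots a_n$ is supported in the ball, and is therefore a multiple of the class $\theta$ of the identity. Restriction to a maximal torus shows that
$$a_1\cdots a_n=\pm\theta .$$
Pulling this back along $(g,h)\mapsto g^{-1}h$ expresses the class of the diagonal in terms of the $a_i$. This gives a formula for every element of $K_G^*(G)$ as a combination of monomials in the $a_i$.

Several ingredients are borrowed. The cover and its deformation onto conjugacy classes appear in work of Hunziker and Sepanski \cite{HS} on Lusternik--Schnirelmann category, and we use them as in the classical cup-length estimate. The computation on the torus is the identity between the Jacobian of the fundamental characters and the Weyl denominator (see \cite[\S 8]{St}). Atiyah \cite{At1} used this computation to evaluate $a_1\cdots a_n$ on the fundamental class, and his paper is the closest in spirit to this one. Obtaining generators from a decomposition of the diagonal is a standard device (see \cite[\S 5.6]{CG}). What we have not found in the literature is the support argument, which proves $a_1\cdots a_n=\pm\theta$ before anything is known about torsion, and the deduction of the theorem from this identity.

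\section{Background}

This section fixes notation and states the standard results that we use. Until Section 7, $G$ is compact, connected and simply connected, of rank $n$. It acts on itself and on $G\times G$ by conjugation.

\subsection{Representations and conjugacy classes}

For the following facts see \cite[Ch.~IX]{Bo} or \cite[Ch.~V, VI]{BtD}. Let $T$ be a maximal torus, $\ft\subset\g$ the Lie algebras, $W$ the Weyl group and $w_0$ its longest element. A weight $\lambda$ is a real linear form on $\ft$, with character $e^\lambda(\exp\xi)=e^{2\pi\sqrt{-1}\lambda(\xi)}$. Let $\alpha_1,\dots,\alpha_n$ be the simple roots. The fundamental weights $\varpi_1,\dots,\varpi_n$ are a basis of the weight lattice $P$, and their sum $\sigma$ satisfies
\begin{equation}\label{sigma}
\sigma-w_0\sigma=\sum_{\alpha>0}\alpha .
\end{equation}
The irreducible representation $\rho_i$ of highest weight $\varpi_i$ contains $\varpi_i$ with multiplicity one, and all its weights lie between $w_0\varpi_i$ and $\varpi_i$ in the dominance order. The representation ring $R=R(G)$ is the polynomial ring $\Z[\rho_1,\dots,\rho_n]$, and restriction identifies it with the $W$-invariants of $R(T)=\Z[P]$.

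The group $G$ is the product of its simple factors. The alcove is
$$A=\{\xi\in\ft:\ 0\le\alpha(\xi)\le 1\hbox{ for all roots }\alpha>0\}.$$
If $G$ is simple, $A$ is a simplex with vertices $0,v_1,\dots,v_n$, where $\alpha_j(v_i)=0$ for $j\ne i$. In general it is the product of the alcoves of the factors. Every $g\in G$ is conjugate to $\exp\xi$ for exactly one $\xi=\xi(g)\in A$, and $\xi(g)$ depends continuously on $g$. The centralizer of $\exp\xi$ is connected, and its roots are the $\alpha$ with $\alpha(\xi)\in\Z$.

\subsection{Equivariant $K$-theory}\label{K}

We use the $\Z/2$-graded, graded commutative theory $K_G^*$ with compact supports \cite{Se}. Below, $X$ is a compact $G$-space.

\medskip
1. {\it Orbits.} For a closed subgroup $H$ we have $K^1_G(G/H)=K^1_H(\pt)=0$.

\medskip
2. {\it Supports.} Suppose that $x_i\in K_G^*(X)$ restricts to zero on a closed invariant set $F_i$, for $1\le i\le n$. Then $x_i$ lifts to $K_G^*(X,F_i)$, so $x_1\cdots x_n$ lifts to $K_G^*(X,\bigcup F_i)$. Hence $x_1\cdots x_n$ is the extension by zero of a class in $K_G^*(U)$, for any invariant open set $U$ containing $X\setminus\bigcup F_i$.

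\medskip
3. {\it Automorphisms.} An equivariant automorphism $u$ of a $G$-vector bundle $E$ on $X$ has a class $[u]\in K^1_G(X)=K_G^0(X\times\R)$. It is given by the complex $E\to E$ on $X\times \R$ whose map is $-tu$ for $t\ge0$ and $t\cdot{\rm id}$ for $t\le 0$. This class is natural, homotopy invariant and additive in direct sums, and
\begin{equation}\label{aut}
[{\rm id}]=0,\qquad [uu']=[u]+[u'],\qquad [u\otimes {\rm id}_{E'}]=[E']\,[u].
\end{equation}
The middle formula comes from the usual rotation homotopy between $uu'\oplus{\rm id}$ and $u\oplus u'$.

\medskip
4. {\it Thom isomorphism} \cite{At2,Se}. A real representation $V$ with a lift to ${\rm Spin}^c$ has a Thom class in $K_G^*(V)$, and multiplication by it is an isomorphism $K_G^*(X)\to K_G^*(X\times V)$. Thom classes restrict to Thom classes for closed subgroups. If $V$ is complex, the restriction of its Thom class to the origin is $\sum(-1)^k\Lambda^kV$.

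Since $G$ is simply connected, the adjoint representation lifts to ${\rm Spin}$. Let $\tau$ be its Thom class, so that $K_G^*(\g)=R\tau$. Fix a small invariant open ball $B$ around the identity of $G$, and identify it equivariantly with $\g$ by the exponential map and a radial rescaling. We write
$$\theta\in K_G^*(G)$$
for the extension by zero of $\tau\in K_G^*(B)$.

\medskip
5. {\it Gysin maps} (see \cite[Appendix B]{BOSW} or \cite{EM}). A smooth equivariant map $f$ between closed equivariantly ${\rm Spin}^c$ manifolds has a pushforward $f_!$. It is functorial, compatible with products, and satisfies the projection formula. For an embedding it is the Thom isomorphism of the normal bundle followed by extension by zero.

Left translation gives an equivariant trivialization $TG=G\times\g$, so this applies to the map $\pi:G\to\pt$, the diagonal $\Delta:G\to G\times G$ and the projections $p_1,p_2:G\times G\to G$. By definition $\theta$ is the pushforward of $1$ under the inclusion of the identity. For homogeneous $x,y\in K_G^*(G)$ we thus have
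\begin{equation}\label{gysin}
\begin{gathered}
\pi_!\theta=1,\qquad p_{1!}(p_1^*y\cdot p_2^*x)=\pm\pi_!(x)\,y,\\
p_{1!}(\Delta_!1\cdot p_2^*x)=\pm p_{1!}\Delta_!x=\pm x .
\end{gathered}
\end{equation}
Let $\mu:G\times G\to G$ be the equivariant map $\mu(g,h)=g^{-1}h$. Then
\begin{equation}\label{diag}
\Delta_!1=\pm\mu^*\theta .
\end{equation}
Indeed $\mu^{-1}(B)=\{(g,gb):b\in B\}\cong G\times B$ is a tubular neighborhood of the diagonal, and up to sign both sides are the extension by zero of $1\times\tau$. None of these signs will matter.

\subsection{Grothendieck differentials}

Let $d:R\to\Omega^1_{R/\Z}$ be the universal derivation. The algebra $\Omega^*_{R/\Z}$ is the exterior algebra of $\Omega^1_{R/\Z}$ over $R$. As $R$ is a polynomial ring, it has the $R$-basis
$$d\rho_I=d\rho_{i_1}\wedge\cdots\wedge d\rho_{i_k},\qquad I=\{i_1<\dots<i_k\}\subset\{1,\dots,n\}.$$

\section{The map $\phi$ and the main theorem}

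A representation $\rho:G\to GL(V)$ defines an equivariant automorphism $(g,v)\mapsto(g,\rho(g)v)$ of the bundle $G\times V$. Let $\delta(\rho)\in K_G^1(G)$ be its class. By additivity, $\delta$ extends to $R$.

\medskip
\noindent{\it Remark.} The complex printed in \cite{BZ1} uses the map $t\rho(g)$ for all $t\in\R$, and so represents zero. We use the corrected definition, which is due to Brylinski and is recorded in \cite[\S 2.1]{Fo}.

\begin{prop}\label{der}
The map $\delta:R\to K_G^1(G)$ is a derivation.
\end{prop}

\pf Apply (\ref{aut}) to $\rho(g)\otimes\rho'(g)=(\rho(g)\otimes{\rm id})({\rm id}\otimes\rho'(g))$. This gives $\delta(\rho\rho')=\rho'\delta(\rho)+\rho\,\delta(\rho')$. Q.E.D.

\medskip
We can now state the theorem of Brylinski and Zhang. Its proof occupies Sections 4--6.

\begin{Th}\label{main}
Let $G$ be a compact simply connected Lie group. There is a unique $R$-algebra homomorphism $\phi:\Omega^*_{R/\Z}\to K_G^*(G)$ with $\phi(d\rho)=\delta(\rho)$ for all $\rho\in R$, and it is an isomorphism.
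\end{Th}

\section{Module structure}

Put $a_i=\delta(\rho_i)$. For $I=\{i_1<\dots<i_k\}\subset\{1,\dots,n\}$ put $a_I=a_{i_1}\cdots a_{i_k}$, with $a_\emptyset=1$, and let $I'$ be the complement of $I$. Everything rests on the following identity, which we prove in Section 6.

\begin{lemma}\label{key}
In $K_G^*(G)$ we have $a_1\cdots a_n=\pm\theta$.
\end{lemma}

\begin{prop}\label{basis}
The $2^n$ classes $a_I$ are a basis of $K_G^*(G)$ over $R$.
\end{prop}

\pf Since $\rho_i(g^{-1}h)=\rho_i(g)^{-1}\rho_i(h)$, formula (\ref{aut}) gives $\mu^*a_i=p_2^*a_i-p_1^*a_i$. By (\ref{diag}) and Lemma \ref{key},
$$\Delta_!1=\pm\prod_{i=1}^n(p_2^*a_i-p_1^*a_i)=\sum_I\pm\, p_1^*a_I\cdot p_2^*a_{I'} .$$
Multiply by $p_2^*x$, for a homogeneous $x\in K_G^*(G)$, and apply $p_{1!}$. By (\ref{gysin}),
$$x=\sum_I\pm\,\pi_!(a_{I'}x)\,a_I .$$
The coefficients lie in $K_G^*(\pt)=R$, so the $a_I$ span.

Suppose that $\sum r_Ja_J=0$ is a nontrivial relation, and take $I$ minimal with $r_I\neq0$. Any other $J$ with $r_J\ne0$ meets $I'$. Since $2a_i^2=0$ by graded commutativity, we have $2a_{I'}a_J=0$ for such $J$. As $R$ has no $2$-torsion, it follows that $\pi_!(a_{I'}a_J)=0$. On the other hand $\pi_!(a_{I'}a_I)=\pm\pi_!\theta=\pm1$. Multiplying the relation by $a_{I'}$ and applying $\pi_!$, we get $r_I=0$, a contradiction. Q.E.D.

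\section{Algebra structure}

\noindent{\it Proof of Theorem \ref{main}.\ \ } By Proposition \ref{der} there is a unique $R$-linear map $\Omega^1_{R/\Z}\to K_G^1(G)$ sending $d\rho$ to $\delta(\rho)$. By Proposition \ref{basis}, $K_G^*(G)$ has no $2$-torsion, so every odd class has square zero. The linear map therefore extends uniquely to an $R$-algebra homomorphism $\phi$ on the exterior algebra. It sends the basis $(d\rho_I)$ to the basis $(a_I)$. Q.E.D.

\medskip
\noindent{\it Remark.} Lemma \ref{key} stays true when the acting group is restricted to a closed subgroup $H$, and $R(H)$ has no $2$-torsion. So the same proof shows that $K_H^*(G)$ is the exterior algebra over $R(H)$ on $a_1,\dots,a_n$. For $H=1$ this is Hodgkin's theorem, including the absence of torsion.

\section{The proof of Lemma \ref{key}}

We first show that $a_1\cdots a_n$ is a multiple of $\theta$, and then compute the multiple. For $c>0$ consider the closed invariant sets
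$$F_i=\{g\in G:\ \alpha_i(\xi(g))\ge c\},\qquad 1\le i\le n .$$

\begin{lemma}\label{vanish}
The class $a_i$ restricts to zero on $F_i$.
\end{lemma}

\pf Both $\rho_i(g)$ and $\alpha_i(\xi(g))$ depend only on the component of $g$ in the simple factor to which $\alpha_i$ belongs. So $a_i$ and $F_i$ are pulled back from that factor, and we may assume that $G$ is simple.

Let $\xi\in A$ with $\alpha_i(\xi)\ge c$. Then the barycentric coordinate of $\xi$ at $v_i$ is positive. A positive root $\alpha$ maps $A$ into $[0,1]$, so if $\alpha(\xi)$ is $0$ or $1$, then $\alpha(v_i)=\alpha(\xi)$. Thus every root of the centralizer of $\exp\xi$ kills $v_i-\xi$. Being connected, this centralizer fixes $v_i-\xi$. It follows that
$$h_s\bigl(k\exp(\xi)k^{-1}\bigr)=k\exp\bigl(\xi+s(v_i-\xi)\bigr)k^{-1},\qquad k\in G,\ \ 0\le s\le1,$$
is a well defined equivariant homotopy $F_i\times[0,1]\to G$. It is continuous because $(k,\xi,s)\mapsto(k\exp(\xi)k^{-1},s)$ is a surjection of compact Hausdorff spaces, hence a quotient map.

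Now $h_0$ is the inclusion of $F_i$, while $h_1$ maps into the conjugacy class of $\exp v_i$. This is a single orbit, so its $K_G^1$ is zero. Hence $h_0^*a_i=h_1^*a_i=0$. Q.E.D.

\medskip
If $g$ lies in no $F_i$, then $0\le\alpha_i(\xi(g))<c$ for all $i$. The simple roots are a basis of $\ft^*$, so for small $c$ this forces $g\in B$. By Lemma \ref{vanish} and item 2 of \S\ref{K}, the product $a_1\cdots a_n$ comes from $K_G^*(B)=R\tau$. That is,
\begin{equation}\label{multiple}
a_1\cdots a_n=r\,\theta\qquad\hbox{for some }r\in R .
\end{equation}
The next lemma completes the proof of Lemma \ref{key}.

\begin{lemma}\label{unit}
In {\rm(\ref{multiple})} we have $r=\pm1$.
\end{lemma}

\pf We restrict both sides to $K_T^*(T)=R(T)\otimes K^*(T)$. The characters $e^{\varpi_j}$ identify $T$ with a product of $n$ circles. So $K^*(T)$ is the exterior algebra on the classes $b_j$ of the maps $e^{\varpi_j}:T\to U(1)$, and $b=b_1\cdots b_n$ is, up to sign, the extension by zero of a generator $\beta$ of $K^*(B\cap T)=K^*(\ft)\cong\Z$.

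{\it The left side.} For $\lambda=\sum\lambda_j\varpi_j$, the map $e^\lambda:T\to U(1)$ has class $\sum\lambda_jb_j$. Let $m_i(\lambda)$ be the multiplicity of $\lambda$ in $\rho_i$. Splitting $\rho_i$ into weight spaces gives
$$a_i|_T=\sum_jJ_{ij}b_j,\qquad J_{ij}=\sum_\lambda m_i(\lambda)\,\lambda_j\,e^\lambda .$$
Hence $a_1\cdots a_n$ restricts to $Jb$, where $J=\det(J_{ij})$.

{\it The right side.} As a representation of $T$ we have $\g=\ft\oplus\fn$, where $\fn$ is the complex representation whose weights are the negative roots. The free rank one $R(T)$-module $K_T^*(\g)$ is generated by $\tau$, and also by the product of $\beta$ with the Thom class of $\fn$. These two generators differ by a unit of $R(T)$, which has the form $\pm e^\nu$. Restricting to $\ft$ and extending by zero to $T$, we get
$$\theta|_T=\pm e^\nu D\,b,\qquad D=\prod_{\alpha>0}(1-e^{-\alpha}).$$

{\it Comparison.} We now have $J=fD$ with $f=\pm e^\nu r|_T$. Choose a total order on the group $P$ for which the positive roots are positive. The exponents occurring in $J_{ij}$ lie between $w_0\varpi_i$ and $\varpi_i$, and the coefficient of $e^{\varpi_i}$ is $1$ if $j=i$ and $0$ otherwise. So $J$ has highest term $e^\sigma$, and its lowest exponent is at least $w_0\sigma$. The highest term of $D$ is $1$, and its lowest exponent is $w_0\sigma-\sigma$ by (\ref{sigma}).

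In $\Z[P]$ the highest term of a product is the product of the highest terms, and likewise for lowest terms. Therefore $f$ has highest term $e^\sigma$ and lowest exponent at least $\sigma$, which means that $f=e^\sigma$. So $r|_T=\pm e^{\sigma-\nu}$. As $r|_T$ is $W$-invariant and $0$ is the only $W$-invariant weight, $r=\pm1$. Q.E.D.

\section{The case of torsion-free $\pi_1(G)$}

Theorem \ref{main} is now proved. In \cite{BZ2} it is extended to a larger class of groups, and our argument adapts to these as well.

\begin{Th}
Theorem \ref{main} holds for every compact connected Lie group $G$ with $\pi_1(G)$ torsion free.
\end{Th}

\pf The commutator subgroup $G'$ is simply connected, say of rank $l$. Choose a basis $\varpi_1,\dots,\varpi_n$ of the character lattice $P$ of $T$ such that $\varpi_1,\dots,\varpi_l$ restrict to the fundamental weights of $G'$, and the others are a basis of the characters of the torus $G/G'$. Define $\sigma$, $\rho_i$ and $a_i$ as before. Then (\ref{sigma}) still holds, and
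$$R=\Z[\rho_1,\dots,\rho_l,\rho_{l+1}^{\pm1},\dots,\rho_n^{\pm1}],$$
so the $d\rho_I$ are again a basis of $\Omega^*_{R/\Z}$.

Since $\pi_1(G)=\pi_1(G/G')$, every homomorphism $\pi_1(G)\to\Z/2$ is the reduction of one induced by a character of $G$. Hence the adjoint representation lifts to ${\rm Spin}^c$, and \S\ref{K} applies.

To prove (\ref{multiple}), take a closed ball $C$ around $0$ in the center of $\g$, so small that $(g,z)\mapsto g\exp z$ embeds $G'\times C$ in $G$ as a neighborhood of $G'$. For $i\le l$, let $F_i'\subset G'$ be the set defined in Section 6, and put $F_i=F_i'\exp C$. The proof of Lemma \ref{vanish} is $G$-equivariant, because $G$ is generated by $G'$ and its own center. So $a_i$ vanishes on $F_i'$, and hence on $F_i$, which deforms equivariantly onto $F_i'$. For $i>l$, put $F_i=\{g:|\rho_i(g)-1|\ge c\}$. On this set the character $\rho_i$ has an invariant continuous logarithm, so $a_i$ vanishes there too. For small $c$, an element lying in no $F_i$ has the form $g\exp z$ with $g\in G'$ near the identity and $z\in C$ near $0$, so it lies in $B$. This gives (\ref{multiple}).

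The proof of Lemma \ref{unit} shows that $r|_T=\pm e^\lambda$ with $\lambda$ invariant under $W$. So $r$ is, up to sign, a one-dimensional representation of $G$, and hence a unit of $R$. The arguments of Sections 4 and 5 are unchanged if the sign in Lemma \ref{key} is replaced by a unit. Q.E.D.

\medskip
Some hypothesis on $\pi_1(G)$ is needed: Brylinski and Zhang \cite{BZ1} find that the conclusion fails for $PSU(3)$.

\end{document}
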